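\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sass}{Standing Assumption}

\begin{document}

\title{The shape of the continuation region under Poisson optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian motion in $\R^d$ may be stopped only at the events of a Poisson process with state-dependent rate $\theta$. The payoff is $g$, the discount rate is $\beta$ and the value function is $V_\theta$. We study the continuation region $\{V_\theta>g\}$ when the gain from waiting, $f=\frac12\Delta g-\beta g$, is concave. In one dimension, and at every constant rate, we prove that the associated Gittins index is concave. Consequently the continuation region is jointly convex in the state, the volatility and any parameters which enter $f$ concavely. In any dimension, if $f$ is smooth, has negative definite Hessian and tends to $-\infty$, we prove that the continuation region is strictly convex for all large multiples of an arbitrary smooth rate function, and we expand its boundary to all orders. Examples show that a drift, a state-dependent volatility or a local fall in the rate can destroy convexity. The case of a moderate constant rate in dimension two or more is left open.
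\end{abstract}

\section{Introduction}\label{sec:intro}

An agent who may stop a process $X$ at will, and is then paid $g(X)$, faces a classical optimal stopping problem. If she may act only when a Poisson clock rings, as in an illiquid market, she faces a Poisson optimal stopping problem (Dupuis and Wang~\cite{DW}, Lempa~\cite{Lempa}, Lange et al~\cite{LRS}). The two value functions are
\[
w(x)=\sup_{\tau\in\sT_\infty}\E^x[e^{-\beta\tau}g(X_\tau)],\qquad
V_\theta(x)=\sup_{\tau\in\sT_\theta}\E^x[e^{-\beta\tau}g(X_\tau)].
\]
Here $\sT_\infty$ is the set of all stopping times, and $\sT_\theta$ consists of those which, when finite, are event times of a Poisson process with rate $\theta(X_t)$. A constant rate is written $\lambda$. Lange and Ralph~\cite{LR} characterise $V_\lambda$, and decide when it converges to $w$, for general Hunt processes.

Hobson~\cite{Hobson} asked which features of the solution hold across a whole class of problems. For a one-dimensional diffusion he found that monotonicity and convexity of $V_\theta$ are governed by $\theta g/(\beta+\theta)$. The optimal rule, however, is determined by the continuation region $C_\theta=\{V_\theta>g\}$, and convexity of $V_\theta$ and $g$ says nothing about the set where one exceeds the other. Our subject is the shape of this set, in one and in several dimensions.

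Let $X$ be Brownian motion in $\R^d$ and put $f=\frac12\Delta g-\beta g$. By Dynkin's formula,
\begin{equation}\label{eq:u}
u_\theta(x):=V_\theta(x)-g(x)=\sup_{\tau\in\sT_\theta}\E^x\left[\int_0^\tau e^{-\beta t}f(X_t)\,dt\right].
\end{equation}
Likewise let $u_\infty=w-g$ and $C_\infty=\{u_\infty>0\}$. The continuation regions for all the rewards $f-c$, $c\in\R$, are the sets $\{\nu_\lambda>c\}$, where
\begin{equation}\label{eq:index}
\nu_\lambda(x)=\sup_{\tau\in\sT_\lambda}\frac{\E^x\left[\int_0^\tau e^{-\beta t}f(X_t)\,dt\right]}{\E^x\left[\int_0^\tau e^{-\beta t}\,dt\right]}
\end{equation}
is the Gittins index for Poisson decision times. For monotone rewards this index is studied by Noba et al~\cite{NPYZ}.

If $f$ is convex then $u_\lambda$ is a supremum of convex functions, so the stopping region is convex. We treat concave $f$, which is the case in which waiting pays near a target and is costly far from it. Now \eqref{eq:u} and \eqref{eq:index} are suprema of \emph{concave} functions, and no shape is evident.

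Our first result, Theorem~\ref{thm:one}, is that for $d=1$ and every $\lambda$ the index is nevertheless concave, jointly in $x$ and in parameters of $f$. So the upper stopping threshold is a concave function of the parameters and the volatility, and the lower threshold is convex. Our second result, Theorem~\ref{thm:many}, holds in every dimension and for state-dependent rates. Under smoothness and strict concavity assumptions on $f$, and for all large $\lambda$, the region $C_{\lambda\theta}$ is strictly convex and $(V_{\lambda\theta}-g)^{1/3}$ is concave on it. Its boundary lies at distance $(2\lambda\theta)^{-1/2}+O(1/\lambda)$ inside the classical boundary.

These results fall short of the statement which we expect to be true, that $C_\lambda$ is convex for every concave $f$, every $d$ and every constant $\lambda$. Remark~\ref{rem:open} says what is missing.

The closest earlier work concerns power concavity. Kennington~\cite{Kennington}, building on Korevaar~\cite{Korevaar}, showed that the solution of a Dirichlet problem with a non-negative concave source on a convex domain has a concave cube root. See Alvarez et al~\cite{ALL}, Ishige and Salani~\cite{IS} and Salani~\cite{Salani} for proofs by envelopes and Minkowski combinations. Kitano~\cite{Kitano} has announced a power concavity theorem for the classical obstacle problem with concave forcing. We prove the versions we need in Section~\ref{sec:first}, and claim no novelty for Lemma~\ref{lem:cube} or for the convexity of $C_\infty$.

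That method does not apply directly under a Poisson constraint. The function $u_\theta$ changes sign, and its equation contains the term $\theta u_\theta^-$, whose convex kink violates the structure conditions of these papers on the very boundary we wish to study. In one dimension we overcome this by comparing all levels of the index at once, and by correcting the reward with constants of mean zero before applying the cube root inequality. In higher dimensions we use a boundary layer construction in the manner of Vishik and Lyusternik~\cite{VL}. For one-dimensional options, a displacement of the boundary of order $\lambda^{-1/2}$ appears in \cite{DW} and in the matched expansions of Howison et al~\cite{HRW}.

Section~\ref{sec:eg} gives examples which mark the limits of the results. Section~\ref{sec:first} sets up the problem and treats the classical region. Sections~\ref{sec:one} and~\ref{sec:many} prove the two theorems.

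\section{Examples and counterexamples}\label{sec:eg}

Write $\sA=\beta-\frac12\Delta$ and $R_\gamma h(x)=\E^x[\int_0^\infty e^{-\gamma t}h(X_t)dt]$. We show in Lemma~\ref{lem:pde} that $\sA u_\theta=f+\theta u_\theta^-$.

\begin{eg}\label{eg:quadratic}
Let $g(x)=x\cdot Qx$ with $Q$ positive definite. The classical problem is the main example of Christensen et al~\cite{CCMS}, who characterise its boundary by integral equations. Here $f(x)=\operatorname{tr}Q-\beta\,x\cdot Qx$, and Theorem~\ref{thm:many} applies.

Thus a convex payoff can have a concave gain from waiting.
\end{eg}

\begin{eg}\label{eg:drift}
For this example only, let $dX=\sigma(X)dB+b(X)dt$ on $\R$, with smooth bounded coefficients and $\inf\sigma>0$. Let $f(x)=-|x|$, and let $\nu_\infty$ be the index without a constraint. For the reward $z-|x|$, with $z>0$ small, smooth fit at both ends of an interval $(l,r)$ means that
\[
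\int_l^r(z-|x|)\,m(x)\,dx=0\quad\mbox{whenever}\quad \tfrac12(\sigma^2m)''-(bm)'=\beta m .
\]
There is a basis of solutions $m_0=1+O(x^2)$ and $m_1=x+\kappa x^2+O(x^3)$, where $\kappa$ is the value of $(b-2\sigma\sigma')/\sigma^2$ at $0$. Substitute $x=z\xi$ and apply the implicit function theorem. This gives smooth functions
\[
l(z)=-2z-\tfrac23\kappa z^2+O(z^3),\qquad r(z)=2z-\tfrac23\kappa z^2+O(z^3).
\]
The reward has signs $-,+,-$ on $(l,r)$, so the candidate value is positive there, and the reward is negative outside. Hence $\{\nu_\infty>-z\}=(l(z),r(z))$. If $\kappa\neq0$ then one of $r$ and $-l$ is strictly convex near zero, and $\nu_\infty$ is not concave. Delaying a stopping time until the next event shows that $\nu_\lambda\to\nu_\infty$ pointwise, so $\nu_\lambda$ is not concave for large $\lambda$.

So Theorem~\ref{thm:one} fails for Brownian motion with drift, and for martingale diffusions with non-constant volatility.
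\end{eg}

\begin{eg}\label{eg:rate}
Let $d\geq2$ and $f(x)=x_1$. By translation, $\nu_\lambda(x)=x_1-c$ for a constant $c$, and $u_\lambda$ is a function of $x_1$ with the sign of $x_1-c$. Let $\theta$ be smooth with $0<\theta\leq\lambda$, and suppose that $\lambda-\theta$ is not identically zero and has compact support in $\{x_1<c\}$.

Put $\psi=u_\lambda-u_\theta$ and $F=(\lambda-\theta)u_\lambda^-$. Then $\sA\psi+\chi\psi=F$ for a function $\chi$ with values in $[0,\lambda]$, so $R_{\beta+\lambda}F\leq\psi\leq R_\beta F$. Thus $\psi$ is strictly positive and vanishes at infinity. For small $\eta>0$, the set $C_\theta$ therefore omits $(c+\eta,0,\ldots,0)$ but contains all distant points of the hyperplane $\{x_1=c+\eta\}$. It is not convex.

So concavity of $f$ does not give convexity for every rate function, however large $\inf\theta$ may be.
\end{eg}

\section{Problem formulation and first results}\label{sec:first}

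\subsection{Problem specification}

From now on $X$ is standard Brownian motion in $\R^d$ and $\beta>0$. We regard $f$ as the datum and define $u_\theta$ and $u_\infty$ by the supremum in \eqref{eq:u}.

\begin{sass}
The function $f$ is locally Lipschitz and has polynomial growth. The rate $\theta$ is smooth, bounded and bounded away from zero.
\end{sass}

The next lemma is standard; compare \cite{DW,LR}.

\begin{lem}\label{lem:pde}
The function $u_\theta$ is $C^2$, has polynomial growth, satisfies $R_\beta f\leq u_\theta\leq u_\infty$, and solves
\begin{equation}\label{eq:pde}
\sA u_\theta=f+\theta u_\theta^- .
\end{equation}
From every starting point it is optimal to stop at the first event at which $X\notin C_\theta$.
\end{lem}

\begin{proof}
Let $\Theta=\sup\theta$. Choose $\omega=(M+|x|^2)^m$ with $f/\omega$ bounded and $\Delta\omega\leq\beta\omega$. The map $v\mapsto R_{\beta+\Theta}(f+\Theta v+\theta v^-)$ contracts the norm $\sup|v|/\omega$ on continuous functions by the factor $\Theta/(\Theta+\beta/2)$. Its fixed point $v$ is $C^2$ by elliptic regularity and solves \eqref{eq:pde}. If $T_n$ are the event times, then
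\[
e^{-\beta t}v(X_t)+\int_0^te^{-\beta s}f(X_s)ds+\sum_{T_n\leq t}e^{-\beta T_n}v^-(X_{T_n})
\]
is a uniformly integrable martingale. Hence for $\tau\in\sT_\theta$,
\[
v(x)=\E^x\left[\int_0^\tau e^{-\beta s}f(X_s)ds+e^{-\beta\tau}v^+(X_\tau)+\sum_{T_n<\tau}e^{-\beta T_n}v^-(X_{T_n})\right].
\]
The last two terms are non-negative, and both vanish at the first event with $v\leq0$. So $v=u_\theta$. The two bounds follow from the definition.
\end{proof}

We use two facts about the classical problem.
\begin{itemize}
\item[(F1)] The function $u_\infty$ is the unique solution of $\min\{\sA u-f,u\}=0$ which has polynomial growth and lies in $W^{2,p}_{loc}$ for all finite $p$. In particular it is $C^1$. It satisfies $\sA u_\infty\geq f$ in the viscosity sense: if $\phi\in C^2$ touches $u_\infty$ from below at $x$, then $\sA\phi(x)\geq f(x)$. See \cite{BL}.
\item[(F2)] Suppose that $f$ is smooth, $x\in\partial C_\infty$, $f(x)<0$, and the complement of $C_\infty$ has positive Lebesgue density at $x$. Then near $x$ the boundary is a $C^\infty$ hypersurface and $u_\infty$ is smooth up to it. This is due to Caffarelli~\cite{Caffarelli} and Kinderlehrer and Nirenberg~\cite{KN}; see \cite[Chapter 2]{Friedman}.
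\end{itemize}
For Schauder estimates, Hopf's lemma and the maximum principle we refer to \cite{GT}.

\subsection{First results}

Fix weights $t_0,t_1>0$ with $t_0+t_1=1$. For a pair $a_0,a_1$ of numbers, vectors or sets write $\av a=t_0a_0+t_1a_1$.

\begin{lem}\label{lem:cube}
For $i=0,1$ let $\Omega_i\subset\R^d$ be bounded and open. Let $u_i\in C(\overline{\Omega_i})\cap C^\infty(\Omega_i)$ be positive in $\Omega_i$ and zero on $\partial\Omega_i$. Let $u\geq0$ be continuous on $\av\Omega$, with $\sA u\geq f$ there in the viscosity sense. Suppose that $f(\av x)\geq\sum t_i\sA u_i(x_i)$ for all $x_i\in\Omega_i$. Then
\[
u(\av x)^{1/3}\geq t_0u_0(x_0)^{1/3}+t_1u_1(x_1)^{1/3},\qquad x_i\in\Omega_i .
\]
\end{lem}

\begin{proof}
By Sard's theorem there are arbitrarily small common regular values $\delta>0$ of $u_0$ and $u_1$. Put $v_i=(u_i-\delta)^{1/3}$ on the compact set $\{u_i\geq\delta\}$. It is enough to show that $(\sum t_iv_i(x_i))^3-u(\av x)\leq0$. Suppose that this function has a maximum $m>0$ at $(x_0,x_1)$.

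Since $u\geq0$ we may assume that $v_1(x_1)>0$. If $v_0(x_0)=0$, move $x_0$ a distance $s$ along $\nabla u_0$, and move $x_1$ so that $\av x$ is unchanged. Then $v_0$ gains a positive multiple of $s^{1/3}$ while $v_1$ changes by $O(s)$, which contradicts maximality. So both values are positive, and varying the points with $\av x$ fixed gives $\nabla v_0(x_0)=\nabla v_1(x_1)=:\xi$.

Write $v_i$ also for $v_i(x_i)$, and let $s_i=v_i/\av v$. As $\av s=1$, the function
\[
\phi(\av x+y)=\Big(\sum t_iv_i(x_i+s_iy)\Big)^3-m
\]
touches $u$ from below at $\av x$. (This amounts to driving two particles by one Brownian motion with volatilities $s_0$ and $s_1$.) At that point
\[
\Delta\phi=3\av v^2\sum t_is_i^2\Delta v_i+6\av v|\xi|^2=\sum t_i\big(3v_i^2\Delta v_i+6v_i|\xi|^2\big)=\sum t_i\Delta u_i(x_i).
\]
Also $\phi=\av v^3-m<\sum t_iu_i(x_i)$ by Jensen's inequality. Hence $\sA\phi<\sum t_i\sA u_i(x_i)\leq f(\av x)$, a contradiction.
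\end{proof}

In several dimensions we work under the condition
\begin{equation}\label{eq:H}
f\in C^\infty,\qquad D^2f\mbox{ is everywhere negative definite},\qquad \sup f>0,\qquad \lim_{|x|\to\infty}f(x)=-\infty .
\end{equation}

\begin{prop}\label{prop:classical}
Assume \eqref{eq:H}. Then $C=C_\infty$ is non-empty, bounded and convex, and $f<0$ outside $C$. The boundary of $C$ is smooth with strictly positive principal curvatures, and $u_\infty\in C^\infty(\overline C)$.
\end{prop}

\begin{proof}
Write $u=u_\infty$. Clearly $\{f>0\}\subseteq C$ and $u\leq M:=\sup f/\beta$. If $f\leq-dM$ on the unit ball about $x$, then the maximum principle gives $u(y)\leq M|y-x|^2$ on that ball, so $x\notin C$. Thus $C$ is bounded. Lemma~\ref{lem:cube}, with $u_0=u_1=u$ and $\Omega_0=\Omega_1=C$, shows that $C$ is convex.

Suppose that $f(x)=0$ at some $x\notin C$. By concavity $\nabla f(x)\neq0$, so a ball in $\{f>0\}$ has $x$ on its boundary. Hopf's lemma gives $\nabla u(x)\neq0$, which is impossible at a minimum of $u$. So $f<0$ outside $C$, and convexity and (F2) give the smoothness statements.

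Suppose that the second fundamental form of $\partial C$ vanishes at $x_0$ in a unit tangent direction $e$. Let $n$ be the inward normal at $x_0$, let $\zeta$ be a smooth cut-off equal to one near $x_0$, and for small $\eta>0$ define the diffeomorphism
\[
\Phi(x)=x+\eta\,\zeta(x)\,((x-x_0)\cdot e)^2\,n .
\]
Let $\hat u$ be a smooth extension of $u|_{\overline C}$ to $\R^d$, and put $f_\eta=\sA(\hat u\circ\Phi)+(f-\sA\hat u)\circ\Phi$. Then $f_\eta=f$ outside a fixed compact set, and $f_\eta\to f$ in $C^2$. So for small $\eta$ the function $f_\eta$ satisfies \eqref{eq:H} and is negative outside $\Phi^{-1}(C)$. On $\Phi^{-1}(C)$ we have $\sA(u\circ\Phi)=f_\eta$. By (F1), $u\circ\Phi$ is the classical value for $f_\eta$, and hence $\Phi^{-1}(C)$ is convex. But this set contains $x_0\pm se$ for small $s>0$ and does not contain $x_0$, a contradiction.
\end{proof}

\section{Concavity of $\nu_\lambda$ in one dimension}\label{sec:one}

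In this section $d=1$ and the rate is a constant $\lambda>0$. Put $p=\sqrt{2\beta}$ and $q=\sqrt{2(\beta+\lambda)}$. The denominator in \eqref{eq:index} lies between $1/(\beta+\lambda)$ and $1/\beta$. So the value \eqref{eq:u} for the reward $f-c$ has the same sign as $\nu_\lambda-c$. Moreover the indices of two rewards $f$ and $\tilde f$ satisfy
\begin{equation}\label{eq:stable}
|\nu_\lambda-\tilde\nu_\lambda|\leq(\beta+\lambda)R_\beta|f-\tilde f| .
\end{equation}
Applied to translates of $f$, this shows that $\nu_\lambda$ is continuous.

\begin{lem}\label{lem:interval}
Let $f$ be concave and $u=u_\lambda$, and suppose that $K=\{u>0\}$ is not empty. Then $K$ is an interval, the zeros of $u$ are its finite endpoints, and $u'\neq0$ at these points. If the right endpoint $r$ is finite then
\begin{equation}\label{eq:outer}
-u'(r)=-2\int_0^\infty f(r+y)e^{-qy}dy .
\end{equation}
\end{lem}

\begin{proof}
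On a component of $K$, $u$ is the expected discounted integral of $f$ up to the exit time. So each component meets the interval $\{f>0\}$. At a point of that interval with $u\leq0$, \eqref{eq:pde} gives $u''<0$, so $u$ has no non-positive local minimum there. Hence there is only one component.

Fix $y\in K$ with $f(y)>0$, and suppose that $u(x)=u'(x)=0$ for some $x\geq r$. As $u\leq0$ to the right of $x$, we have $f(x)=-\frac12u''(x)\geq0$. By concavity, $\sA u\geq f>0$ on $[y,x)$. Then
\[
u(y)=-\frac2p\int_y^x\sinh(p(s-y))\,\sA u(s)\,ds<0,
\]
which is false. So $u'(r)\neq0$. A zero beyond $r$ would be a local maximum, so there is none. The left side is symmetric. Finally, $u''-q^2u=-2f$ on $[r,\infty)$, and integrating against $e^{-q(x-r)}$ gives \eqref{eq:outer}.
\end{proof}

For a bounded open interval $K$ let $E_K$ solve $\sA E_K=\frac12$ in $K$ with zero boundary values. Let $T_K(x)=\E^x[\int_0^\tau e^{-\beta t}dt]$, where $\tau$ is the first event at which $X\notin K$. If $K$ is empty then $T_K=1/(\beta+\lambda)$.

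\begin{lem}\label{lem:ratio}
If $K$ has length $2\ell>0$, the inward slope of $E_K$ at either endpoint is $S=p^{-1}\tanh(p\ell)$. The function $T_K$ is $C^1$, and its value $T$ at the endpoints satisfies
\[
\frac TS=\frac{2\,(1+1/(qS))}{q+p^2S}.
\]
In particular $T/S$ is a decreasing function of $S$.
\end{lem}

\begin{proof}
For $K=(-\ell,\ell)$ we have $E_K(y)=p^{-2}(1-\cosh py/\cosh p\ell)$. The function $T_K$ is the bounded $C^1$ solution of $\sA T_K+\lambda I_{K^c}T_K=1$. Its inward slope at an endpoint is $2S-p^2ST$ when computed from inside, and $qT-2/q$ when computed from outside. Equating the two gives the formula.
\end{proof}

\begin{thm}\label{thm:one}
Let $Z$ be a convex set and let $f:\R\times Z\to\R$ be concave, with each $f(\cdot,z)$ of polynomial growth. For every $\beta>0$ and $\lambda>0$, the index $\nu_\lambda(x,z)$ of the reward $f(\cdot,z)$ is concave on $\R\times Z$.
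\end{thm}

\begin{proof}
Fix $z_0,z_1\in Z$ and weights $t_0,t_1$. Write $f_i=f(\cdot,z_i)$, and write $f$ for $f(\cdot,\av z)$. These three functions are concave and
\begin{equation}\label{eq:three}
f(\av x)\geq t_0f_0(x_0)+t_1f_1(x_1).
\end{equation}
Denote their indices by $\nu_0,\nu_1,\nu$. We must show that
\[
W(x_0,x_1):=t_0\nu_0(x_0)+t_1\nu_1(x_1)-\nu(\av x)\leq0 .
\]

\emph{Step 1: reduction.} Replace each of the three functions $h$ by $\sup_y\{h(y)-n|x-y|\}$ with $n$ large, and then convolve all three with the same mollifier. They become smooth and Lipschitz. Next subtract $\delta x^2$ from $f_0$ and $f_1$. These operations preserve concavity and \eqref{eq:three}, and by \eqref{eq:stable} it is enough to treat the modified functions.

The index of a Lipschitz reward differs from the reward by a bounded amount. Since also $-X_t^2\leq-x^2/2+(X_t-x)^2$, there is a constant $M$ with $W\leq M-\frac\delta2\av{x^2}$, and each $\nu_i$ tends to $-\infty$ at infinity. Suppose for a contradiction that $W$ has a maximum $m>0$, attained at $(x_0,x_1)$.

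\emph{Step 2: the first order condition.} Let $c_i=\nu_i(x_i)$, let $u_i$ be the value \eqref{eq:u} for the reward $f_i-c_i$, and let $K_i=\{u_i>0\}=\{\nu_i>c_i\}$. Then $u_i(x_i)=0$, and $K_i$ is a bounded interval, possibly empty. Using the optimal rule of Lemma~\ref{lem:pde} in \eqref{eq:index} gives
\[
\nu_i\geq c_i+u_i/T_{K_i}\quad\mbox{on }\R,
\]
with equality at $x_i$. Hence $(x_0,x_1)$ maximises the $C^1$ function $\sum t_i(u_i/T_{K_i})(y_i)$ subject to $\av y=\av x$. With $a_i=-u_i'(x_i)$, it follows that for a single number $\rho$,
\begin{equation}\label{eq:foc}
a_i=\rho\,T_{K_i}(x_i),\qquad i=0,1 .
\end{equation}
Reflecting the line if necessary, we may assume that $\rho\geq0$.

If $\rho=0$ then both $K_i$ are empty by Lemma~\ref{lem:interval}. It is then optimal to stop at the first event, so $c_i=(\beta+\lambda)R_{\beta+\lambda}f_i(x_i)$. The same rule and \eqref{eq:three} give $\nu(\av x)\geq(\beta+\lambda)R_{\beta+\lambda}f(\av x)\geq\av c$, contrary to $m>0$. So $\rho>0$, and $x_i$ is the right endpoint of $K_i$.

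\emph{Step 3: the slope seen from the stopping region.} Let $c=\nu(\av x)=\av c-m$ and let $u$ be the value for the reward $f-c$. If $y_i\in K_i$, then $W\leq m$ gives
\[
\nu(\av y)\geq\sum t_i\nu_i(y_i)-m>c .
\]
So $u>0$ on $\av K$. As $u(\av x)=0$, the point $\av x$ is the right endpoint of $\{u>0\}$. Put $a=-u'(\av x)$. Applying \eqref{eq:outer} to $u$, $u_0$ and $u_1$, and using \eqref{eq:three}, we find
\begin{equation}\label{eq:upper}
a\leq\av a-2m/q .
\end{equation}

\emph{Step 4: the slope seen from the continuation region.} Lemma~\ref{lem:cube} applied to $u_0$ and $u_1$ would give only $a\geq\av{\sqrt a}^2$, which is consistent with \eqref{eq:upper}. We therefore correct the rewards first. Let $S_i$ be the slope in Lemma~\ref{lem:ratio} for $K_i$, and set
\[
\mu=\frac{\av{a/S}}{\av S},\qquad \eta_i=\mu S_i-\frac{a_i}{S_i},\qquad \tilde u_i=u_i+\eta_iE_{K_i}\quad\mbox{on }\overline{K_i}.
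\]
Then $\av\eta=0$, the function $\tilde u_i$ vanishes at both ends of $K_i$, and $-\tilde u_i'(x_i)=\mu S_i^2>0$. So $\Omega_i=\{y\in K_i:\tilde u_i(y)>0\}$ contains an interval with right endpoint $x_i$. For $y_i\in\Omega_i$,
\[
\sum t_i\sA\tilde u_i(y_i)=\sum t_i\big(f_i(y_i)-c_i+\eta_i/2\big)\leq f(\av y)-c=\sA u(\av y).
\]
Thus Lemma~\ref{lem:cube} applies. Use it at the points $y_i=x_i-sS_i/\av S$, for which $\av y=\av x-s$. Dividing by $s^{1/3}$ and letting $s\downarrow0$ gives $a^{1/3}\geq\sum t_i(\mu S_i^3/\av S)^{1/3}$. That is,
\[
a\geq\mu\av S^2=\av S\av{a/S}=\av a-t_0t_1(S_0-S_1)\left(\frac{a_0}{S_0}-\frac{a_1}{S_1}\right).
\]
By \eqref{eq:foc} and Lemma~\ref{lem:ratio}, the numbers $a_i/S_i$ are the values at $S_i$ of one decreasing function. Hence $a\geq\av a$, which contradicts \eqref{eq:upper}.
\end{proof}

\begin{cor}\label{cor:vol}
In Theorem~\ref{thm:one} let $X=x+\sigma B$. Then the index is concave in $(x,z,\sigma)$ on $\R\times Z\times(0,\infty)$, and the set of triples at which it is strictly optimal to continue is convex. In particular, where the continuation interval is non-empty, its upper endpoint is concave in $(z,\sigma)$ and its lower endpoint is convex.
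\end{cor}

\begin{proof}
The function $F(y,\zeta,s)=sf(y/s,\zeta/s)$ is concave on $\{s>0,\ \zeta/s\in Z\}$. By Theorem~\ref{thm:one} its index $N(y,\zeta,s)$ for standard Brownian motion is concave. By scaling, the index we want is $\sigma N(x/\sigma,z/\sigma,1/\sigma)$. This is the perspective of $N$ restricted to an affine subspace, so it is concave.
\end{proof}

\section{Convexity of $C_\theta$ in higher dimensions}\label{sec:many}

Assume \eqref{eq:H}. Write $C=C_\infty$, $\Gamma=\partial C$ and $u=u_\infty$, and let $n$ be the inward unit normal to $\Gamma$. For a small function $\rho$ on $\Gamma$, let $\Gamma^\rho=\{y+\rho(y)n(y):y\in\Gamma\}$ and let $C^\rho$ be the domain it bounds.

\begin{thm}\label{thm:many}
Let $d\geq2$, assume \eqref{eq:H}, and fix a rate function $\theta$. There is $\lambda_0$ such that for all $\lambda\geq\lambda_0$:
\begin{enumerate}
\item[(i)] $C_{\lambda\theta}$ is a bounded convex set whose boundary is $C^2$ with strictly positive principal curvatures;
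\item[(ii)] $(V_{\lambda\theta}-g)^{1/3}$ is concave on $C_{\lambda\theta}$;
\item[(iii)] $C_{\lambda\theta}=C^\rho$, where $\rho$ has a uniform asymptotic expansion $\sum_{j\geq1}(2\lambda)^{-j/2}\rho_j$ with smooth coefficients, and $\rho_1=\theta^{-1/2}$.
\end{enumerate}
\end{thm}

Put $\epsilon=(2\lambda)^{-1/2}$, $L=\Delta-2\beta$ and $k=-2f$. By Lemma~\ref{lem:pde}, $v=u_{\lambda\theta}$ solves
\begin{equation}\label{eq:eps}
Lv+\epsilon^{-2}\theta v^-=k .
\end{equation}
Convergence of $v$ to $u$ does not by itself control curvature, since $\nabla u=0$ on $\Gamma$ and $D^2u$ jumps there. We need an approximation which is accurate to high order. Below, $c$ and $M$ denote positive constants independent of $\epsilon$.

\begin{lem}\label{lem:approx}
There are $\rho_1=\theta^{-1/2},\rho_2,\rho_3,\ldots\in C^\infty(\Gamma)$ and a smooth bounded domain $D\supset\overline C$ with the following property. Fix $N\geq4$, let $\rho=\sum_{j=1}^N\epsilon^j\rho_j$, and let $\delta$ denote distance from $\Gamma^\rho$. For small $\epsilon$ there is a uniformly bounded $\tilde v\in C^{1,1}(\overline D)$ such that
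\begin{enumerate}
\item[(a)] $\tilde v\geq c\epsilon^2\delta$ in $C^\rho$, and $\tilde v\leq-c\epsilon^2\delta$ in $D\setminus C^\rho$;
\item[(b)] $L\tilde v+\epsilon^{-2}\theta\tilde v^-=k+O(\epsilon^{N-1})$ almost everywhere in $D$;
\item[(c)] $\tilde v$ is bounded in $C^3(\overline{C^\rho})$, and its inward normal derivative $a$ on $\Gamma^\rho$ satisfies $a\geq c\epsilon$ and $\|a\|_{C^1}\leq M\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
We build a function on each side of $\Gamma^\rho$ for arbitrary smooth $\rho_j$, and then choose the $\rho_j$ so that the normal derivatives match. Functions on $\Gamma^\rho$ are regarded as functions on $\Gamma$. By Proposition~\ref{prop:classical}, $k>0$ near $\Gamma$.

\emph{Inside.} Let $U$ solve $LU=k$ in $C^\rho$ with $U=0$ on $\Gamma^\rho$, and let $a(\rho)$ be its inward normal derivative. Pull the problem back to $C$. By Schauder theory and the implicit function theorem, $U$ depends smoothly on $\rho$, and $\rho\mapsto a(\rho)$ is smooth from a neighbourhood of zero in $C^{m+1,1/2}(\Gamma)$ to $C^{m,1/2}(\Gamma)$ for every $m\geq1$. For $\rho=0$ we have $U=u$ and $a=0$.

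To find the derivative at zero, fix a smooth $h$ and a smooth extension $\hat u$ of $u|_{\overline C}$. On $\Gamma$ we have $\hat u=0$, $\nabla\hat u=0$ and $\partial_n^2\hat u=k$, and $L\hat u-k$ vanishes on $\overline C$. So for $\rho=sh$, the function $U-\hat u$ has source and boundary values of order $s^2$ in every $C^m$ norm. Therefore $a(sh)=skh+O(s^2)$. It follows that the coefficient of $\epsilon^j$ in $a(\sum\epsilon^i\rho_i)$ is $k\rho_j$ plus a smooth function determined by $\rho_1,\ldots,\rho_{j-1}$. For $j=1$ it is just $k\rho_1$.

\emph{Outside.} Put $P_0=k/\theta$, $P_{j+1}=LP_j/\theta$ and $P=\sum_{j=0}^N\epsilon^{2j}P_j$. Then $(\theta-\epsilon^2L)P=k-\epsilon^{2N+2}LP_N$. By the method of characteristics, solve
\[
|\nabla\phi|^2=\theta,\qquad 2\nabla\phi\cdot\nabla A_j+A_j\Delta\phi=LA_{j-1}\quad(0\leq j\leq N,\ A_{-1}=0),
\]
with $\phi=0$, $A_0=P$ and $A_j=0$ for $j\geq1$ on $\Gamma^\rho$, and with $\phi>0$ outside. The solutions exist in a fixed neighbourhood of $\Gamma$ and are smooth in $(x,\epsilon)$ up to $\epsilon=0$. Take $D$ so that $\overline D\setminus C$ lies in this neighbourhood. Put $A=\sum_{j=0}^N\epsilon^jA_j$ and
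\[
Y=\epsilon^2\big(P-e^{-\phi/\epsilon}A\big)\quad\mbox{on }\overline D\setminus C^\rho .
\]
The equations for $\phi$ and $A_j$ give $(\epsilon^2L-\theta)(e^{-\phi/\epsilon}A)=\epsilon^{N+2}e^{-\phi/\epsilon}LA_N$. Hence
\begin{equation}\label{eq:Y}
-LY+\epsilon^{-2}\theta Y=k+O(\epsilon^{N+2}).
\end{equation}
On $\Gamma^\rho$ we have $Y=0$, and the derivative of $Y$ along the outward normal $n'$ is
\[
b=\epsilon\sqrt\theta\,P+\epsilon^2\partial_{n'}(P-A).
\]
Because of the factor $\epsilon$, the coefficient of $\epsilon^j$ in $b$ is determined by $\rho_1,\ldots,\rho_{j-1}$. For $j=1$ it is $k/\sqrt\theta$.

\emph{Matching.} As $k>0$ on $\Gamma$, we can choose $\rho_1=\theta^{-1/2},\rho_2,\ldots,\rho_N$ in turn so that $a-b=O(\epsilon^{N+1})$ in every $C^m$ norm. These choices do not depend on $N$. Extend $(a-b)/\sqrt\theta$ from $\Gamma^\rho$ to a function $e$ which is constant along normals. Define $\tilde v=U$ in $C^\rho$ and $\tilde v=-Y-e\phi$ outside. Values and gradients agree on $\Gamma^\rho$, so $\tilde v\in C^{1,1}$. Property (c) follows from the smooth dependence of $U$ on $\rho$ and from $a=\epsilon k/\sqrt\theta+O(\epsilon^2)$.

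In a fixed inner collar of $\Gamma^\rho$ the second normal derivative of $U$ is positive, so $U\geq a\delta$ there. In the rest of $C^\rho$ we have $U\geq c$. Outside, $P\geq c$ and $|A-P|\leq M\phi$. Since $se^{-s}\leq1-e^{-s}$,
\[
\epsilon^{-2}Y\geq c(1-e^{-\phi/\epsilon})-M\phi e^{-\phi/\epsilon}\geq(c-M\epsilon)(1-e^{-\phi/\epsilon}).
\]
As $\phi$ is comparable with $\delta$ and $e=O(\epsilon^{N+1})$, this proves (a). Given the signs in (a), property (b) follows from $LU=k$, from \eqref{eq:Y} and from the bound on $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $N\geq27$, let $\rho$ and $\tilde v$ be as in Lemma~\ref{lem:approx}, and put $\psi=v-\tilde v$. For small $\epsilon$ we have $\rho\geq c\epsilon$, so $\overline{C^\rho}\subset C$.

\emph{Step 1: the error is small.} By \eqref{eq:eps} and (b),
\[
\Delta\psi-(2\beta+\epsilon^{-2}\theta\chi)\psi=O(\epsilon^{N-1})\quad\mbox{in }D,
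\]
where $0\leq\chi\leq1$. On $D\setminus C$ we have $v\leq u=0$ and $\tilde v\leq0$, so we may take $\chi=1$ there. By Lemma~\ref{lem:pde}, $\psi$ is bounded on $\partial D$ uniformly in $\epsilon$.

Let $\zeta:\overline D\to[0,1]$ be smooth, equal to zero near $\overline C$ and equal to one on $\partial D$. For a small fixed $\kappa>0$ and small $\epsilon$, the function $H=e^{\kappa(\zeta-1)/\epsilon}$ satisfies $\Delta H\leq\epsilon^{-2}\theta\chi H$. The maximum principle for strong solutions gives $|\psi|\leq M(\epsilon^{N-1}+H)$. Hence
\begin{equation}\label{eq:sup}
\sup_{\overline C}|\psi|=O(\epsilon^{N-1}).
\end{equation}
Let $\Sigma$ be the tube $\{\delta\leq\epsilon^{N-4}\}$ around $\Gamma^\rho$, which lies in $C$. By (a), \eqref{eq:sup} and the fact that $v\leq0$ outside $C$, the sets $\{v>0\}$ and $C^\rho$ coincide outside $\Sigma$.

\emph{Step 2: two derivatives of the error are small.} Since $v$ is locally bounded uniformly in $\epsilon$, \eqref{eq:eps} gives $\Delta v=O(\epsilon^{-2})$, and hence $\nabla v=O(\epsilon^{-2})$, on compact sets. So $\Delta v$ has Lipschitz norm $O(\epsilon^{-4})$, and Schauder's estimate gives $\|v\|_{C^{2,1/2}(\overline D)}=O(\epsilon^{-4})$. By (c), \eqref{eq:sup} and interpolation on the uniformly smooth domains $C^\rho$,
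\[
\|\psi\|_{C^2(\overline{C^\rho})}\leq M\|\psi\|_{C^0(\overline{C^\rho})}^{1/5}\|\psi\|_{C^{2,1/2}(\overline{C^\rho})}^{4/5}=O(\epsilon^{(N-17)/5})=O(\epsilon^2).
\]
Let $x\in\Sigma$, let $y$ be the nearest point of $\Gamma^\rho$, and let $n_y$ be the inward normal to $\Gamma^\rho$ at $y$. Between $x$ and $y$, both $\nabla v$ and $D^2v$ change by $O(\epsilon^{-4+(N-4)/2})=O(\epsilon^2)$. Therefore, with $U=\tilde v|_{\overline{C^\rho}}$,
\begin{equation}\label{eq:jets}
\nabla v(x)=a(y)n_y+O(\epsilon^2),\qquad D^2v(x)=D^2U(y)+O(\epsilon^2).
\end{equation}
As $a\geq c\epsilon$, the function $v$ is strictly increasing across $\Sigma$ along each inward normal to $\Gamma$. So $\{v>0\}$ is a connected domain, bounded by a $C^2$ graph over $\Gamma$ which lies in $\Sigma$. Since $N$ is arbitrary, this proves (iii).

\emph{Step 3: curvature.} Let $x\in\partial\{v>0\}$ and let $\xi$ be a unit vector orthogonal to $\nabla v(x)$. Write $\xi=\xi'+sn_y$ with $\xi'$ tangent to $\Gamma^\rho$ at $y$. By \eqref{eq:jets}, $s=O(\epsilon)$. Let $\mathrm{II}$ be the second fundamental form of $\Gamma^\rho$, which is uniformly positive definite for small $\epsilon$ by Proposition~\ref{prop:classical}. Since $U=0$ on $\Gamma^\rho$,
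\[
D^2U(y)(\xi,\xi)=-a\,\mathrm{II}(\xi',\xi')+2s\,\partial_{\xi'}a+s^2D^2U(y)(n_y,n_y)\leq-c\epsilon+O(\epsilon^2).
\]
By \eqref{eq:jets}, $D^2v(x)(\xi,\xi)<0$ for small $\epsilon$. So the boundary of $C_{\lambda\theta}$ has strictly positive principal curvatures. A connected open set with this property is convex, and (i) follows.

Finally, $v$ is smooth and positive in $C_{\lambda\theta}$, solves $\sA v=f$ there, and vanishes on the boundary. Lemma~\ref{lem:cube}, with all three functions equal to $v$, gives (ii).
\end{proof}

\begin{rem}\label{rem:open}
We conjecture that for a constant rate Theorem~\ref{thm:one} holds in every dimension, so that $C_\lambda$ is convex for all $\lambda$. By Example~\ref{eg:rate}, a proof must use the fact that the rate is constant. Two parts of the argument in Section~\ref{sec:one} rely on $d=1$. The kernel in \eqref{eq:outer} does not depend on $K$, and the ratio $T/S$ in Lemma~\ref{lem:ratio} is a function of $S$ alone. For $d\geq2$ both depend on the whole shape of $K$, and we have not been able to control this dependence.
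\end{rem}

\end{document}
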